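\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\R{\mathbb R}
\def\LL{\mathcal L}
\def\EE{\mathcal E}
\def\DD{\mathcal D}
\def\eps{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Blow-up for the intercritical damped NLS equation]{Finite time blow-up for the NLS equation with nonlinear damping in the whole intercritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing NLS equation with nonlinear damping, in any dimension and for any mass-supercritical, energy-subcritical power. We prove that finite time blow-up occurs for every damping coefficient when the damping has a lower power than the focusing term, and for every small coefficient when the two powers are equal. Since higher powers are known to prevent blow-up, this determines which powers regularize the equation. The singularities are driven by the damping: a supercritical soliton that loses mass has to shrink. In the slightly supercritical case and in dimension at most ten, we also obtain an open set of blow-up data for all damping powers up to the focusing one.
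\end{abstract}

\maketitle

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\ii\partial_t\psi+\Delta\psi+|\psi|^{2\sigma_1}\psi+\ii\eta|\psi|^{2\sigma_2}\psi=0,\\
\psi(0)=\psi_0\in H^1(\R^d),
\end{cases}
\end{equation}
with $\eta>0$ and an intercritical focusing term,
\begin{equation}\label{eq:range}
\frac2d<\sigma_1<\frac{2}{(d-2)^+},\qquad\text{that is,}\qquad 0<s_c:=\frac d2-\frac1{\sigma_1}<1.
\end{equation}
For $\eta=0$ some solutions blow up in finite time \cite{Gl}. The last term in \eqref{eq:main} models losses such as multi-photon absorption, and the basic question is whether it removes all singularities, however small $\eta$ is.

Antonelli, Carles and Sparber \cite{ACS} proved that it does if $\sigma_1<\sigma_2<2/(d-2)^+$. For $\sigma_2=\sigma_1$ they obtained global existence when $\eta\ge\min(\sigma_1,\sqrt{\sigma_1})$. For $\sigma_2=0$, virial arguments still give blow-up \cite{Ts,OT}. The mass-critical case $\sigma_1=2/d$ is treated in \cite{Da}.

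For $0<\sigma_2\le\sigma_1$ the energy may increase and the virial argument breaks down. Simulations indicate that blow-up persists \cite{FK}. The only proof known to us is due to Antonelli and Shakarov \cite{AS}. They adapted the analysis of Merle, Rapha\"el and Szeftel \cite{MRS} and found an open set of blow-up data when
\begin{equation}\label{eq:AS}
s_c\ll1,\qquad s_c\sigma_1<\sigma_2\le\min\Big(\sigma_1,\frac2{(d-2)^+}-\sigma_1\Big),\qquad \eta\le s_c^3,
\end{equation}
the last condition being unnecessary if $\sigma_2<\sigma_1$. This excludes the cubic equation in $\R^3$, and it excludes $\sigma_2=\sigma_1$ for all $d\ge4$. Their proof also relies on a spectral property which is a theorem for $d=1$ and has been checked numerically for $d\le10$.

Our main result covers all the exponents and uses no numerical input.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $\sigma_1$ satisfy \eqref{eq:range}. There exists $\eta^*=\eta^*(d,\sigma_1)>0$ with the following property. If either
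\[
0<\sigma_2<\sigma_1\ \text{ and }\ \eta>0,\qquad\text{or}\qquad \sigma_2=\sigma_1\ \text{ and }\ 0<\eta\le\eta^*,
\]
then there is a radial $\psi_0\in H^1(\R^d)$ for which the solution to \eqref{eq:main} satisfies $T_{max}<\infty$ and $\|\nabla\psi(t)\|_{L^2}\to\infty$ as $t\to T_{max}$. For small $s_c$ one can take $\eta^*\ge c(d)\,s_c/|\log s_c|$.
\end{theorem}

Together with \cite{ACS,Ts,OT}, this shows that under \eqref{eq:range}, and for $0\le\sigma_2<2/(d-2)^+$, \emph{all solutions are global for every $\eta>0$ if and only if $\sigma_2>\sigma_1$}. By \cite{ACS}, an upper bound on $\eta$ is necessary when $\sigma_2=\sigma_1$.

Our second result concerns the stable regime of \cite{AS}. It removes both restrictions on $\sigma_2$ in \eqref{eq:AS}.

\begin{theorem}\label{thm:open}
Let $1\le d\le10$ and let $s_c>0$ be small enough. There exist a nonempty open set $\mathcal O\subset H^1(\R^d)$ and $\eta_0>0$ such that, for all $0\le\sigma_2\le\sigma_1$, $0<\eta\le\eta_0$ and $\psi_0\in\mathcal O$, the solution to \eqref{eq:main} blows up in finite time and
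\[
\|\nabla\psi(t)\|_{L^2}^2\sim(T_{max}-t)^{-(1-s_c)}.
\]
If $\sigma_2<\sigma_1$, the same holds for every $\eta>0$ with a rescaled copy of $\mathcal O$.
\end{theorem}

We deduce Theorem \ref{thm:open} from Li's stability theorem for the undamped equation \cite{Li1,Li2,Li3}, which rests on the same spectral property as \cite{AS}.

We do not prove that the blow-up set has nonempty interior in the whole range \eqref{eq:range}. Section \ref{sec:open} shows that this is true whenever the undamped equation has an asymptotically stable self-similar profile. However, such profiles are only known for small $s_c$. We also do not determine the optimal $\eta^*$, we do not quantify $\eta_0$, and we do not treat the energy-critical endpoint.

\subsection{Singularity formation}
Theorem \ref{thm:main} is not obtained by perturbing a singular solution of the undamped equation. Let $Q$ be the ground state, that is, the positive radial $H^1$ solution to $\Delta Q-Q+Q^{2\sigma_1+1}=0$. The soliton $\lambda^{-1/\sigma_1}Q(x/\lambda)$ has mass $\lambda^{2s_c}\|Q\|_{L^2}^2$. Since $s_c>0$, a solution that stays near this family while losing mass must concentrate. Inserting the soliton in the balance law for the mass suggests
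\begin{equation}\label{eq:law}
-\lambda\frac{d\lambda}{dt}\approx b_1\eta\,\lambda^{2-2\theta},\qquad \theta=\frac{\sigma_2}{\sigma_1},\qquad b_1=\frac{\|Q\|_{L^{2\sigma_2+2}}^{2\sigma_2+2}}{s_c\|Q\|_{L^2}^2}.
\end{equation}
For $0<\theta\le1$ this law drives $\lambda$ to zero in finite time. The next two theorems show that it is realized by exact solutions, and they imply Theorem \ref{thm:main}. We write $\Lambda=\frac1{\sigma_1}+y\cdot\nabla$.

\begin{theorem}\label{thm:ss}
Assume \eqref{eq:range}, $\sigma_2=\sigma_1=\sigma$ and $0<\eta\le\eta^*$, with $\eta^*$ as in Theorem \ref{thm:main}. There exist $b>0$ and a nonzero radial solution $U\in C^2\cap L^{2\sigma+2}$, with $\nabla U\in L^2$, to
\begin{equation}\label{eq:profile}
\Delta U-U+\ii b\Lambda U+(1+\ii\eta)|U|^{2\sigma}U=0.
\end{equation}
As $\eta\to0$, we have $U\to Q$ in $L^{2\sigma+2}$ and $b/\eta\to b_1$. Moreover, there is a radial solution $\psi\in C([0,T),H^1)$ to \eqref{eq:main}, with $T<\infty$, such that for $\lambda=\sqrt{2b(T-t)}$ and $t\to T$,
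\[
\big\|\psi(t)-\lambda^{-\frac1\sigma-\frac\ii b}U(\cdot/\lambda)\big\|_{H^1(|x|<1)}\to0,\qquad \lambda^{1-s_c}\|\nabla\psi(t)\|_{L^2}\to\|\nabla U\|_{L^2}.
\]
\end{theorem}

\begin{theorem}\label{thm:adiab}
Assume \eqref{eq:range}, $0\le\sigma_2<\sigma_1$ and $\eta>0$. There is a radial solution $\psi\in C([0,T),H^1)$ to \eqref{eq:main} of the form
\[
\psi(t,x)=\frac{e^{\ii\tau(t)}}{\lambda(t)^{1/\sigma_1}}\,w\Big(t,\frac{x}{\lambda(t)}\Big),\qquad \|w(t)-Q\|_{H^1}\lesssim\lambda(t)^{2-2\theta}.
\]
If $\sigma_2>0$, then $T<\infty$ and
\[
\lambda(t)=(1+o(1))\big(2\theta b_1\eta\,(T-t)\big)^{\frac1{2\theta}}\quad\text{as }t\to T.
\]
If $\sigma_2=0$, then $T=\infty$ and $\lambda(t)\sim e^{-\eta t/s_c}$. In both cases $\|\nabla\psi(t)\|_{L^2}\sim\lambda^{s_c-1}\to\infty$ and $\|\psi(t)\|_{L^2}\sim\lambda^{s_c}\to0$.
\end{theorem}

Thus, for $0<\sigma_2<\sigma_1$, the collapse is faster than self-similar and all the mass is dissipated by the blow-up time.

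Several ideas used below come from earlier work. Reduced laws such as \eqref{eq:law} are familiar from the formal modulation theory of \cite{FP}. For the complex Ginzburg--Landau equation, branches of self-similar profiles along which $b$ and the dissipation tend to zero together were found numerically in \cite{PS} and analysed asymptotically in \cite{BRW}. See \cite{Ro,DF} for rigorous results on the profile ODE in that setting, and \cite{BMR,DS,DF} for undamped profiles.

In Section \ref{sec:profile} we solve \eqref{eq:profile} by means of the $L^{p'}$--$L^p$ resolvent of $\Delta+\ii b\Lambda$, a tool that appears in \cite{Li1}. The profile has infinite mass, and we localize it in Section \ref{sec:loc}. Theorem \ref{thm:adiab} is proved in Section \ref{sec:adiab}. In both sections we build an approximate solution of high order and solve backward from the singularity, in the spirit of \cite{BW,MRS2,LMR,CMZ}. The real eigenvalues of the linearized flow are handled with the coercivity property of \cite{DR,CMM}. Section \ref{sec:open} contains the proof of Theorem \ref{thm:open}.

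\section{Preliminaries}
All function spaces are regarded as real vector spaces, and $(f,g)=\re\int f\bar g$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$. In dimension one, radial means even. Note that $(\Lambda f,f)=-s_c\|f\|_2^2$. We set
\[
p=2\sigma_1+2,\qquad a=\frac d2-\frac dp=\frac{1+\sigma_1s_c}{1+\sigma_1}\in(s_c,1),\qquad q=\frac2a,\qquad\beta=\min(1,\sigma_1).
\]
Observe that $d\sigma_1<p$ and $H^1\subset L^p$. Let $F_j(z)=|z|^{2\sigma_j}z$, and let $F_j'$ be its real-linear differential. Distinguishing $|w|\le|z|/2$ from $|w|>|z|/2$, we get
\begin{equation}\label{eq:holder}
|F_1'(z+w)-F_1'(z)|\lesssim|w|^{2\sigma_1}+|z|^{2\sigma_1-\beta}|w|^\beta.
\end{equation}

We use the dispersive bound $\|e^{\ii t\Delta}\|_{L^{p'}\to L^p}\lesssim|t|^{-a}$ and the Strichartz estimates \cite{Ca}, with the spaces
\[
S(J)=L^\infty(J,L^2)\cap L^q(J,L^p),\qquad N(J)=L^1(J,L^2)+L^{q'}(J,L^{p'}).
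\]
Problem \eqref{eq:main} is locally well-posed in $H^1$, and $T_{max}<\infty$ implies $\|\nabla\psi(t)\|_2\to\infty$. The energy $E[\psi]=\frac12\|\nabla\psi\|_2^2-\frac1p\|\psi\|_p^p$ satisfies
\begin{equation}\label{eq:energy}
E[\psi(t)]\le E[\psi_0]+\eta\int_0^t\!\!\int\big(|\psi|^{p+2\sigma_2}-|\psi|^{2\sigma_2}|\nabla\psi|^2\big)\,dx\,dt';
\end{equation}
see \cite[Section 2]{AS} and \cite{ACS}. If $\psi$ solves \eqref{eq:main}, then $\ell^{1/\sigma_1}\psi(\ell^2t,\ell x)$ solves the same equation with $\eta$ replaced by $\eta\ell^{2-2\theta}$.

More generally, let $\psi=\lambda^{-1/\sigma_1}e^{\ii\tau}w(\tau,x/\lambda)$ with $d\tau/dt=\lambda^{-2}$. Then \eqref{eq:main} becomes
\begin{equation}\label{eq:resc}
\ii\partial_\tau w+\Delta w-w+\ii b\Lambda w+F_1(w)+\ii\mu F_2(w)=0,\qquad b=-\frac{\partial_\tau\lambda}{\lambda},\quad\mu=\eta\lambda^{2-2\theta}.
\end{equation}

\subsection{The ground state and the coercivity property}
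The following facts are classical \cite{Kw,We,Ca}. The function $Q$ is smooth, $Q\sim\langle y\rangle^{-(d-1)/2}e^{-|y|}$ and $|\nabla Q|\lesssim Q$. By the equation for $Q$, all derivatives of $\nabla Q/Q$ are then bounded. Set
\[
\LL f=-\Delta f+f-F_1'(Q)f=L_+\re f+\ii L_-\im f,
\]
where $L_+=1-\Delta-(2\sigma_1+1)Q^{2\sigma_1}$ and $L_-=1-\Delta-Q^{2\sigma_1}$. The operator $\LL:H^1_{rad}\to H^{-1}_{rad}$ has kernel $\R\,\ii Q$ and range $\{f:(f,\ii Q)=0\}$. These facts also hold for $\sigma_1=2/d$. By uniqueness and nondegeneracy, $Q$ depends continuously on $\sigma_1$ in $H^1\cap L^\infty$, with locally uniform exponential decay.

\begin{prop}[\cite{CMM}; see also \cite{DR}]\label{prop:coer}
Assume \eqref{eq:range}. There are $\kappa>0$ and nonzero radial functions $e_\pm\in H^2$, exponentially decaying together with their gradients, such that $-\ii\LL e_\pm=\pm\kappa e_\pm$. For all $\zeta\in H^1_{rad}$,
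\[
\|\zeta\|_{H^1}^2\lesssim(\LL\zeta,\zeta)+C\big((\zeta,\ii Q)^2+(\zeta,\ii e_+)^2+(\zeta,\ii e_-)^2\big).
\]
\end{prop}

Since $\LL e_\pm=\pm\ii\kappa e_\pm$ and $\LL(\ii Q)=0$, we also have
\begin{equation}\label{eq:orth}
(\LL e_\pm,e_\pm)=0,\qquad(Q,e_\pm)=0.
\end{equation}

\section{Construction of the Self-Similar Profile}\label{sec:profile}
In this section and the next one, $\sigma_1=\sigma_2=\sigma$ and $F=F_1$. In Subsections \ref{sub:res} and \ref{sub:bif}, all constants and all $o(1)$ terms are uniform as $\sigma\downarrow2/d$.

\subsection{The resolvent}\label{sub:res}
Let $H_b=1-\Delta-\ii b\Lambda$ and $R_0=(1-\Delta)^{-1}$.

\begin{lem}\label{lem:res}
For $0<b\le1$ there is an operator $R_b:L^{p'}\to L^p$, preserving radial symmetry and strongly continuous in $b$, such that $H_bR_bf=f$ and
\begin{equation}\label{eq:res}
\|R_bf\|_p\lesssim b^{a-1}\|f\|_{p'},\qquad\|(R_b-R_0)f\|_p\lesssim b^a\|\langle y\rangle f\|_{p'}.
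\end{equation}
In particular, $\|R_bf\|_p\lesssim\|\langle y\rangle f\|_{p'}$. If $f\in C_c^\infty$, then $\nabla R_bf\in L^2$.
\end{lem}

\begin{proof}
The group generated by $-\ii H_b$ is
\[
S_b(\tau)f(y)=e^{-\ii\tau}\lambda^{1/\sigma}(e^{\ii t\Delta}f)(\lambda y),\qquad\lambda=e^{-b\tau},\quad t=\frac{1-\lambda^2}{2b}.
\]
Its norm from $L^{p'}$ to $L^p$ is at most $C\lambda^{a-s_c}t^{-a}$. Since $s_c<a<1$, the integral of this quantity over $\tau>0$ equals $Cb^{a-1}$. We define $R_b=\ii\int_0^\infty S_b(\tau)\,d\tau$. The first bound follows, and strong continuity follows by dominated convergence and density.

For Schwartz functions, integrating $\ii\partial_\tau S_b=H_bS_b=S_bH_b$ gives $H_bR_bf=R_bH_bf=f$. Applying the second identity to $R_0f$, we obtain
\[
R_bf-R_0f=\ii bR_b\Lambda R_0f.
\]
The kernel of $R_0$ and its gradient are integrable against $\langle y\rangle$, so $\|\Lambda R_0f\|_{p'}\lesssim\|\langle y\rangle f\|_{p'}$. This proves the second bound, by density. Finally, $\|\nabla S_b(\tau)f\|_2=\lambda^{1-s_c}\|\nabla f\|_2$ is integrable in $\tau$.
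\end{proof}

\subsection{Bifurcation from the ground state}\label{sub:bif}
We first prescribe $b$ and treat $\eta\in\R$ as an unknown.

\begin{prop}\label{prop:bif}
For small $b>0$ there exist $U_b\in L^p_{rad}$ and $\eta(b)\in\R$, both continuous in $b$, such that
\begin{equation}\label{eq:fix}
U_b=R_b\big((1+\ii\eta(b))F(U_b)\big),\qquad\|U_b-Q\|_p+|\eta(b)|\lesssim b^a.
\end{equation}
\end{prop}

\begin{proof}
Write $U=Q+z$ with $z\in Z=\{z\in L^p_{rad}:(z,\ii F(Q))=0\}$. As $R_0F(Q)=Q$, the equation reads $\mathcal A(z,\eta)=\mathcal N_b(z,\eta)$, where
\begin{align*}
\mathcal A(z,\eta)&=z-R_0F'(Q)z-\ii\eta Q,\\
\mathcal N_b(z,\eta)&=R_b\big((1+\ii\eta)F(Q+z)\big)-R_0\big((1+\ii\eta)F(Q)+F'(Q)z\big).
\end{align*}

The map $\mathcal A:Z\times\R\to L^p_{rad}$ has a bounded inverse. Indeed, $\mathcal A(z,\eta)=g$ means that $z-g\in H^1$ and
\[
\LL(z-g)=F'(Q)g+\ii\eta F(Q).
\]
Orthogonality of the right-hand side to $\ii Q$ determines $\eta$. Then $z$ is determined modulo $\R\,\ii Q$, and the condition $z\in Z$ fixes it.

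By \eqref{eq:res}, $\|\mathcal N_b(0,0)\|_p\lesssim b^a$. Moreover,
\begin{align*}
\partial_z\mathcal N_b&=(R_b-R_0)F'(Q)+\ii\eta R_bF'(Q)+(1+\ii\eta)R_b\big(F'(Q+z)-F'(Q)\big),\\
\partial_\eta\mathcal N_b&=\ii(R_b-R_0)F(Q)+\ii R_b\big(F(Q+z)-F(Q)\big).
\end{align*}
We split $F'(Q+z)-F'(Q)$ according to \eqref{eq:holder}. For the part bounded by $|z|^{2\sigma}$ we use the first estimate in \eqref{eq:res}. For the part containing $Q^{2\sigma-\beta}$ we use $\|R_bf\|_p\lesssim\|\langle y\rangle f\|_{p'}$. On the ball $\|z\|_p+|\eta|\le2Kb^a$, H\"older's inequality then bounds both derivatives by
\[
C_K\big(b^{a\beta}+b^{(2\sigma+1)a-1}\big).
\]
This tends to zero with $b$, because $(2\sigma+1)a-1\ge\sigma/(\sigma+1)$. Fix $K$ large and take $b$ small. Then $\mathcal A^{-1}\mathcal N_b$ is a contraction on this ball, with a fixed point in the ball of radius $Kb^a$. The fixed point is continuous in $b$, since $R_b$ is strongly continuous.
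\end{proof}

By elliptic regularity, $U_b$ is a $C^2$ solution to \eqref{eq:profile} with $\eta=\eta(b)$. The sign and size of $\eta(b)$ come from the mass flux.

\begin{lem}\label{lem:flux}
As $b\to0$,
\[
\eta(b)=(1+o(1))\,\frac{\|Q\|_2^2}{\|Q\|_p^p}\,s_cb+O\big(e^{-1/(3b)}\big).
\]
\end{lem}

\begin{proof}
Let $r=|y|$ and $P=e^{\ii br^2/4}U_b$. Then
\begin{equation}\label{eq:P}
\Delta P=\Big(1-\frac{b^2r^2}4+\ii bs_c-(1+\ii\eta)|P|^{2\sigma}\Big)P.
\end{equation}
For $|y|\le1/b$, the coefficient is bounded in $L^{p/(2\sigma)}(B(y,2))$, and $p/(2\sigma)>\max(1,d/2)$. Interior estimates give
\begin{equation}\label{eq:interior}
|P(y)|+|\nabla P(y)|\lesssim\|P\|_{L^p(B(y,2))},\qquad|y|\le1/b.
\end{equation}
By \eqref{eq:fix} there is $r_0\ge2d$, independent of $b$, such that $|P|^{2\sigma}\le1/4$ for $r_0\le r\le1/b$. In this annulus Kato's inequality yields $\Delta|P|\ge\frac12|P|$, while $e^{\pm r/2}$ are supersolutions. The maximum principle gives
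\[
|P|\lesssim e^{-r/2}+e^{(r-1/b)/2},\qquad r\le1/b.
\]
Using \eqref{eq:interior} again, we get $|P|+|\nabla P|\lesssim e^{-r/2}$ on $B=\{r\le1/(2b)\}$.

Equation \eqref{eq:P} implies $\operatorname{div}\im(\bar P\nabla P)=(bs_c-\eta|P|^{2\sigma})|P|^2$. Integrating over $B$, we find
\[
\eta\int_B|U_b|^p=bs_c\int_B|U_b|^2+O\big(b^{1-d}e^{-1/(2b)}\big).
\]
By \eqref{eq:fix} and the exponential bound, the two integrals converge to $\|Q\|_p^p$ and $\|Q\|_2^2$.
\end{proof}

For fixed $\sigma$, the lemma shows that $\eta(b)>0$ for small $b$ and that $b/\eta(b)\to b_1$. By the intermediate value theorem, $\eta(b)$ takes every value in some interval $(0,\eta^*]$. If $s_c$ is small, the choice $b=1/(6|\log s_c|)$ is allowed and gives
\[
\eta(b)\ge cs_cb-Cs_c^2\ge c's_c/|\log s_c|.
\]
This proves the lower bound for $\eta^*$ in Theorem \ref{thm:main}. From now on $\sigma$, $\eta\in(0,\eta^*]$, $b$ and $U=U_b$ are fixed.

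\subsection{Behaviour at infinity}
\begin{lem}\label{lem:tail}
Let $\omega=\frac1\sigma+\frac\ii b$ and write $U(r)=r^{-\omega}G(r)$. Then $G$ has a finite nonzero limit at infinity. For large $r$ it is smooth, and $|G^{(k)}(r)|\le C_kr^{-k}$ for all $k$. In particular, $U\in W^{1,p}\cap L^\infty$ and $\nabla U\in L^2$.
\end{lem}

\begin{proof}
Set $\nu=d-1-2\omega$ and $c_0=\omega(\omega+2-d)$, so that $\re\nu=2s_c-1$.

\emph{Step 1: an integral equation.} Let $f\in L^{p'}_{rad}$, $V=R_bf$ and $g=r^\omega V$. The equation $H_bV=f$ reads
\begin{equation}\label{eq:ode}
g''+\Big(\frac\nu r+\ii br\Big)g'=-r^\omega\big(c_0r^{-2}V+f\big).
\end{equation}
We claim that
\begin{equation}\label{eq:volt}
r^\nu e^{\ii br^2/2}g'(r)=\int_r^\infty e^{\ii b\rho^2/2}\rho^{-\omega}\big(c_0\rho^{-2}V+f\big)\rho^{d-1}\,d\rho.
\end{equation}
Since $p>d\sigma$, on $\{|y|>1\}$ we have $|y|^{-1/\sigma}\in L^p$, $|y|^{-2-1/\sigma}\in L^{p'}$ and $|y|^{-1}\in L^{p/\sigma}$. Hence the integral converges absolutely, and by \eqref{eq:ode} the two sides of \eqref{eq:volt} differ by a constant.

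Suppose first that $f\in C_c^\infty$. Then $r^{-\omega}g'=V'+\omega V/r$ belongs to $L^2(|y|>1)$. A nonzero constant would give $|r^{-\omega}g'|^2r^{d-1}\sim r^{1-2s_c}$, which is not integrable. So \eqref{eq:volt} holds in this case. Both sides are continuous in $f\in L^{p'}_{rad}$ as distributions on $(0,\infty)$, and the claim follows.

\emph{Step 2: $G$ is bounded.} Take $f=(1+\ii\eta)F(U)$, so that $g=G$. Put $m=c_0r^{-2}+(1+\ii\eta)|U|^{2\sigma}$. By H\"older's inequality, $\int_1^\infty|m|\,dr/r<\infty$. For $B=G'/r$ and $A=G+B/(\ii b)$, equation \eqref{eq:ode} gives
\[
B'=-\Big(\frac{\nu+1}r+\ii br\Big)B-\frac{mG}r,\qquad A'=-\frac{(\nu+1)B+mG}{\ii br}.
\]
We have $\re(\nu+1)=2s_c>0$. Therefore $Y=|A|+\frac{|\nu+1|}{2bs_c}|B|$ satisfies $Y'\le C|m|Y/r$. By Gronwall's lemma, $G$ is bounded on $[1,\infty)$.

\emph{Step 3: conclusion.} Let $H(G)=c_0G+(1+\ii\eta)F(G)$. Regard $G$ as a function of $z=r^2/2$. Then \eqref{eq:volt} becomes
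\begin{equation}\label{eq:volt2}
\partial_zG(z)=\tfrac14\,z^{-\frac{\nu+1}2}\int_0^\infty e^{\ii bv}(z+v)^{\frac{\nu-3}2}H(G(z+v))\,dv.
\end{equation}
The two exponents have real parts $-s_c$ and $s_c-2<-1$. With $M(z)=\sup_{z'\ge z}|G(z')|$, we get $|\partial_zG|\lesssim z^{-1}M(z)$. One integration by parts in $v$ improves this to $|\partial_zG|\lesssim z^{-2}M(z)$.

Hence $G$ has a limit $G_\infty$, and $M(z)\le|G_\infty|+Cz^{-1}M(z)$. If $G_\infty=0$, then $U$ vanishes for large $r$. By ODE uniqueness it vanishes identically, which contradicts \eqref{eq:fix}. Thus $G_\infty\ne0$, and $H$ is smooth near $G_\infty$.

Suppose that $|\partial_z^jG|\lesssim z^{-j}$ for $j\le k$ and large $z$. Differentiating \eqref{eq:volt2} $k$ times gives
\[
|\partial_z^{k+1}G|\lesssim z^{-s_c-k}\int_0^\infty(z+v)^{s_c-2}\,dv\lesssim z^{-k-1}.
\]
The lemma follows by induction.
\end{proof}

\section{Localization of the Profile}\label{sec:loc}
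Let $h=T-t$ and $\lambda=\sqrt{2bh}$. By \eqref{eq:resc}, the function
\[
\psi_*(t,x)=\lambda^{-\omega}U(x/\lambda)=|x|^{-\omega}G(|x|/\lambda)
\]
solves the equation in \eqref{eq:main}, but it is not in $L^2$. We modify it for $|x|>1$.

\begin{lem}\label{lem:glue}
There is $K>0$ with the following property. For every $N\in\mathbb N$ there exist $t_0<T$ and a radial $\Psi\in C([t_0,T),H^1)$, equal to $\psi_*$ for $|x|\le1$ and bounded in $H^1(|x|>1)$, such that
\[
\|\Psi(t)\|_\infty^{2\sigma}\le K/h,\qquad\|\Psi(t)\|_{W^{1,p}}\le h^{-K},\qquad\|\EE(t)\|_{H^1}\le h^N,
\]
where $\EE=\ii\partial_t\Psi+\Delta\Psi+(1+\ii\eta)F(\Psi)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tail}, for $t$ near $T$ the function $\psi_*$ does not vanish on $\{|x|\ge1\}$. All spatial derivatives of $\nabla\psi_*/\psi_*$ and of $|\psi_*|^{2\sigma}$ are bounded there, uniformly in $t$. Let $\Psi=\psi_*e^\Theta$, with $\Theta=0$ for $|x|\le1$. Then $\EE=\Psi(\ii\partial_t\Theta+\mathcal F(\Theta))$, where
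\[
\mathcal F(\Theta)=\Delta\Theta+\nabla\Theta\cdot\nabla\Theta+2\frac{\nabla\psi_*}{\psi_*}\cdot\nabla\Theta+(1+\ii\eta)|\psi_*|^{2\sigma}\big(e^{2\sigma\re\Theta}-1\big).
\]
Choose a smooth radial $\Theta_0(x)\le0$ that equals $0$ for $|x|\le1$ and $-|x|$ for $|x|\ge2$. Define
\[
\Theta_n(t)=\Theta_0-\ii\int_t^T\mathcal F(\Theta_{n-1})\,dt'.
\]
Each $\Theta_n$ vanishes for $|x|\le1$. On bounded subsets of $\Theta_0+C_b^{k+2}$, the map $\mathcal F$ is bounded and Lipschitz into $C_b^k$. By induction, $\|\Theta_n-\Theta_{n-1}\|_{C_b^k}\le C_{n,k}h^n$ for all $k$.

Take $\Theta=\Theta_{N+1}$. Then $\EE=\Psi(\mathcal F(\Theta_{N+1})-\mathcal F(\Theta_N))$ is $O(h^{N+1})$ in $H^1$. For $t_0$ close to $T$ we also have $|e^\Theta|\le2e^{\Theta_0}$ and $|\nabla\Theta|\le\|\nabla\Theta_0\|_\infty+1$. This gives the other bounds, with $K$ independent of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
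It remains to construct $\psi$. We seek $\psi=\Psi+v$, where $v$ is a fixed point of
\[
\Gamma v(t)=-\ii\int_t^Te^{\ii(t-t')\Delta}\big[(1+\ii\eta)(F(\Psi+v)-F(\Psi))+\EE\big](t')\,dt'.
\]
Write $S_t=S((t,T))$ and $N_t=N((t,T))$. For $1\le M\le N$, let $\mathcal K$ be the set of radial $v$ such that
\[
\|v\|_{S_t}\le h^N,\qquad\|\nabla v\|_{S_t}\le h^M\qquad\text{for all }t\in[t_0,T).
\]
It is complete for the distance $\operatorname{dist}(v,\tilde v)=\sup_th^{-N}\|v-\tilde v\|_{S_t}$. By the Gagliardo--Nirenberg inequality, $\|v(t)\|_p\lesssim h^{(1-a)N}$ on $\mathcal K$.

We use
\[
|F(\Psi+v)-F(\Psi+\tilde v)|\lesssim(|\Psi|^{2\sigma}+|v|^{2\sigma}+|\tilde v|^{2\sigma})|v-\tilde v|.
\]
We place the first term in $L^1L^2$ and the other two in $L^{q'}L^{p'}$. Since $q>2$, Strichartz estimates give
\[
\operatorname{dist}(\Gamma v,\Gamma\tilde v)\le\Big(\frac{CK}N+o(1)\Big)\operatorname{dist}(v,\tilde v),\qquad\|\Gamma v\|_{S_t}\le\Big(\frac{CK}N+o(1)\Big)h^N.
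\]
Here $C$ is independent of $M$ and $N$, and $o(1)\to0$ as $t_0\to T$.

For the gradient, \eqref{eq:holder} yields
\[
|\nabla(F(\Psi+v)-F(\Psi))|\lesssim(|\Psi|^{2\sigma}+|v|^{2\sigma})|\nabla v|+(|v|^{2\sigma}+|\Psi|^{2\sigma-\beta}|v|^\beta)|\nabla\Psi|.
\]
The first term is at most $(CK/M+o(1))h^M$ in $N_t$. The second one is at most $Ch^{\beta(1-a)N-(2\sigma+1)K}$ in $L^{p'}$ at each time. We choose $M$ so that $CK/M\le1/4$. We then choose $N\ge M$ so that
\[
\beta(1-a)N-(2\sigma+1)K\ge M+1,
\]
and finally we take $t_0$ close to $T$. Then $\Gamma$ is a contraction of $\mathcal K$.

The fixed point belongs to $C([t_0,T),H^1)$ and satisfies $\|v(t)\|_{H^1}\to0$. The asymptotics in the theorem follow from those of $\Psi$. A translation in time gives $t_0=0$.
\end{proof}

\section{The case $\sigma_2<\sigma_1$}\label{sec:adiab}
Let $\alpha=2-2\theta>0$. In \eqref{eq:resc} we now have $\partial_\tau\mu=-\alpha b\mu$. We look for a solution in which $b$, and the main part of $w$, are functions of $\mu$.

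\subsection{The approximate profile}
\begin{lem}\label{lem:app}
Let $n\ge3$. There are a real polynomial $b(\mu)=b_1\mu+\dots+b_n\mu^n$, with $b_1$ as in \eqref{eq:law}, and smooth radial functions $W=W_\mu$, such that for small $\mu>0$ the error
\[
\EE=-\ii\alpha b\mu\,\partial_\mu W+\Delta W-W+\ii b\Lambda W+F_1(W)+\ii\mu F_2(W)
\]
satisfies $\|\EE\|_{H^1}\le C_n\mu^{n+1}$. Moreover, $|W|\le2Q$, $|\nabla W|\le C|W|$ and
\begin{equation}\label{eq:Wb}
\|W-Q\|_{H^1}+\|F_1'(W)-F_1'(Q)\|_{W^{1,\infty}}+\mu\|F_2'(W)\|_{W^{1,\infty}}\le C\mu.
\end{equation}
The required smallness of $\mu$ depends on $n$, but $C$ does not.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the algebra of smooth radial functions all of whose derivatives grow at most polynomially. For $W=Qe^\Phi$ we have
\begin{align*}
\EE/W={}&\Delta\Phi+2\frac{\nabla Q}Q\cdot\nabla\Phi+\nabla\Phi\cdot\nabla\Phi+Q^{2\sigma_1}\big(e^{2\sigma_1\re\Phi}-1\big)\\
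&+\ii b\Big(\frac{\Lambda Q}Q+y\cdot\nabla\Phi-\alpha\mu\,\partial_\mu\Phi\Big)+\ii\mu Q^{2\sigma_2}e^{2\sigma_2\re\Phi}.
\end{align*}
Insert $\Phi=\sum_{k=1}^n\mu^k\phi_k$ with $\phi_k\in\mathcal P$. The coefficient of $\mu^k$ vanishes if
\[
\LL(Q\phi_k)=\ii b_k\Lambda Q+Qg_k.
\]
Here $g_k\in\mathcal P$ depends only on the $b_j,\phi_j$ with $j<k$, and $g_1=\ii Q^{2\sigma_2}$. Since $(\Lambda Q,Q)=-s_c\|Q\|_2^2\neq0$, the right-hand side is orthogonal to $\ii Q$ for
\[
b_k=\frac{\int Q^2\im g_k}{s_c\|Q\|_2^2}.
\]
Lemma \ref{lem:P} in the Appendix then provides $\phi_k\in\mathcal P$. The $b_k$ and $\phi_k$ do not depend on $n$.

Let $\chi\in C_c^\infty$ be radial, with $0\le\chi\le1$ and $\chi=1$ for $|y|\le1$. We set
\[
W=Qe^{\tilde\Phi},\qquad\tilde\Phi=\chi(\mu^\delta y)\Phi,
\]
with $\delta=\delta(n)>0$ so small that $|\tilde\Phi|+|\nabla\tilde\Phi|\le\mu^{1/2}$ for small $\mu$. For $|y|\le\mu^{-\delta}$, Taylor's formula in $\mu$ gives $|\EE|+|\nabla\EE|\le C_n\mu^{n+1}\langle y\rangle^{M}Q$ for some $M=M(n)$. For $|y|\ge\mu^{-\delta}$ the same bound holds without the factor $\mu^{n+1}$, and the exponential decay of $Q$ makes this region negligible.

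Finally, $F_j'(W)=Q^{2\sigma_j}F_j'(e^{\tilde\Phi})$, and $F_j'$ is smooth near $1$. The functions $Q\tilde\Phi$ and $Q^{2\sigma_1}\tilde\Phi$ are bounded by $C\mu+C_n\mu^2$ in $H^1$ and in $W^{1,\infty}$ respectively. This proves \eqref{eq:Wb}.
\end{proof}

Let $\mu(\tau)$ be a small positive solution to $\partial_\tau\mu=-\alpha\mu\,b(\mu)$, and set $\lambda=(\mu/\eta)^{1/\alpha}$. Then $\partial_\tau\lambda=-b\lambda$ and $\tau\mu(\tau)\to1/(\alpha b_1)$. We work on $[\tau_0,\infty)$, with $\tau_0$ large depending on $n$. On this interval
\begin{equation}\label{eq:mub}
\mu\sim b\sim\tau^{-1},\qquad\|\EE\|_{H^1}\le\tau^{-3},
\end{equation}
with constants independent of $n$. Writing $w=W+\eps$, equation \eqref{eq:resc} becomes
\begin{equation}\label{eq:eps}
\DD\eps=-\EE-\mathcal R(\eps),
\end{equation}
where
\begin{align*}
\DD\eps&=\ii\partial_\tau\eps+\Delta\eps-\eps+\ii b\Lambda\eps+F_1'(W)\eps+\ii\mu F_2'(W)\eps,\\
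\mathcal R&=\mathcal R_1+\ii\mu\mathcal R_2,\qquad\mathcal R_j(\eps)=F_j(W+\eps)-F_j(W)-F_j'(W)\eps.
\end{align*}

\subsection{The linearized equation}
By \eqref{eq:Wb}, $\DD=\ii\partial_\tau-\LL+\ii b\Lambda+\mu\mathcal B$, where $\mathcal B(\tau)$ is bounded on $H^1$ uniformly in $\tau$ and $n$. In the original variables, $\DD$ is the Schr\"odinger operator with a Lipschitz potential. Hence $\DD\eps=f$ can be solved uniquely in $H^1$, in both directions of time. Gauge invariance gives
\[
\DD(\ii W)=\ii\EE.
\]
We use this identity to separate the phase. We decompose
\[
\eps=\vartheta\,\ii W+\zeta,\qquad\vartheta\in\R,\quad(\zeta,\ii Q)=0,\qquad\text{and set}\quad\pi_\pm[\eps]=(\zeta,\ii e_\mp).
\]
Let $e=e_--\|Q\|_2^{-2}(e_-,\ii Q)\,\ii Q$, which is nonzero.

\begin{lem}\label{lem:apriori}
There are $k_0$ and $C$, independent of $n$, such that the following holds for $k\ge k_0$ and $\tau_0$ large depending on $k,n$. Let $\eps$ be a radial $H^1$ solution to $\DD\eps=f$ between the times $\tau_0$ and $\tau_1$. Assume either that $\tau_1<\infty$ and $\eps(\tau_1)\in\R e$, or that $\tau_1=\infty$ and $\|\eps\|_{H^1}=O(\tau^{-k})$. Then
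\[
\sup_\tau\tau^{k-1}\|\eps\|_{H^1}\le CD,\qquad D=\sup_\tau\tau^{k+1}\|f\|_{H^1}+\tau_0^{k+1}|\pi_-[\eps](\tau_0)|.
\]
\end{lem}

\begin{proof}
In this proof $C$ is independent of $k$, $n$, $\tau_0$ and $\tau_1$. The quantities
\[
Z=\sup\tau^k\|\zeta\|_{H^1},\qquad V=\sup\tau^{k-1}|\vartheta|
\]
are finite. Let $\mathcal H=(\LL\zeta,\zeta)$. If $\tau_1<\infty$, then $\vartheta$, $\pi_+$ and $\mathcal H$ vanish at $\tau_1$, by \eqref{eq:orth}. If $\tau_1=\infty$, they tend to zero. The equation for $\zeta$ is
\begin{gather*}
\partial_\tau\zeta=-\ii\LL\zeta-b\Lambda\zeta-\vartheta'\,\ii Q+g,\\
g=\ii\mu\mathcal B\zeta-\ii f-\vartheta'\,\ii(W-Q)-\vartheta\EE.
\end{gather*}

Pairing with $\ii Q$ and using \eqref{eq:Wb} and \eqref{eq:mub}, we get
\[
|\vartheta'|\le C(Z+D)\tau^{-k}+CV\tau^{-k-2}.
\]
Integration from $\tau_1$ gives $V\le C(Z+D)$ for large $\tau_0$. Consequently
\[
\|g\|_{H^1}\le C(Z+D)\tau^{-k-1}.
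\]

Pairing with $\ii e_\mp$ and using \eqref{eq:orth}, we find
\[
|\pi_\pm'\mp\kappa\pi_\pm|\le C(Z+D)\tau^{-k-1}.
\]
We integrate the equation for $\pi_+$ from $\tau_1$ and the one for $\pi_-$ from $\tau_0$. If $\tau_0\ge2(k+1)/\kappa$, this yields
\[
|\pi_\pm|\le C(Z+D)\tau^{-k-1}.
\]

Next,
\[
\mathcal H'=2(\LL\zeta,g)-2b\big[(1-s_c)\|\nabla\zeta\|_2^2-s_c\|\zeta\|_2^2-(F_1'(Q)\zeta,\Lambda\zeta)\big].
\]
For $H^1$ solutions, this identity is justified by approximating the data and the source of the underlying free equation by Schwartz functions. The bracket is $O(\|\zeta\|_{H^1}^2)$, so $|\mathcal H'|\le CZ(Z+D)\tau^{-2k-1}$. Therefore
\[
|\mathcal H|\le\frac Ck\,Z(Z+D)\tau^{-2k}.
\]
Proposition \ref{prop:coer} now gives $Z^2\le C(k^{-1}+\tau_0^{-2})(Z+D)^2$. For $k$ and $\tau_0$ large, this implies $Z\le D$, and then $V\le CD$.
\end{proof}

Let $J_\tau=[\tau,\tau+1]$. We introduce the spaces $X_m$ and $Y_m$ of radial functions with norms
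\begin{align*}
\|\eps\|_{X_m}&=\sup_{\tau\ge\tau_0}\tau^m\big(\|\eps\|_{S(J_\tau)}+\|\nabla\eps\|_{S(J_\tau)}\big),\\
\|f\|_{Y_m}&=\sup_{\tau\ge\tau_0}\tau^m\big(\|f\|_{N(J_\tau)}+\|\nabla f\|_{N(J_\tau)}\big).
\end{align*}

\begin{prop}\label{prop:lin}
Let $m\ge\max(k_0,1/\alpha)$ and let $\tau_0$ be large. For each $f\in Y_{m+3}$ there is a unique $\eps=\mathcal Sf\in X_m$ with $\DD\eps=f$ and $\pi_-[\eps](\tau_0)=0$. It is continuous in $H^1$, and
\[
\|\mathcal Sf\|_{X_m}\le C\|f\|_{Y_{m+3}}
\]
with $C$ independent of $\tau_0$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:apriori} with $k=m$ and $\tau_1=\infty$. For existence, assume that $\|f\|_{Y_{m+3}}=1$. The equation
\[
\ii\partial_\tau u+\Delta u-u+\ii b\Lambda u=f
\]
is the free Schr\"odinger equation in rescaled variables. Since $\lambda$ varies by a bounded factor on $J_\tau$, Strichartz estimates hold on these intervals with a uniform constant. For $\tau\le\tau'$, the propagator from $\tau'$ to $\tau$ has norm at most $\lambda(\tau)/\lambda(\tau')\le C(\tau'/\tau)^{1/\alpha}$ on $H^1$. We solve from $\tau=\infty$ and sum over unit intervals. This gives a solution with $\|u\|_{X_{m+2}}\le C$.

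It remains to solve
\[
\DD\tilde\eps=\tilde f:=-F_1'(W)u-\ii\mu F_2'(W)u,\qquad\pi_-[\tilde\eps](\tau_0)=-\pi_-[u](\tau_0).
\]
Here $\|\tilde f\|_{H^1}\le C\tau^{-m-2}$ and $|\pi_-[u](\tau_0)|\le C\tau_0^{-m-2}$. Fix $\tau_1<\infty$ and solve backward from $\tilde\eps(\tau_1)=ce$. The map $c\mapsto\pi_-[\tilde\eps](\tau_0)$ is affine. By Lemma \ref{lem:apriori} with $f=0$, its linear part is injective. Hence one value of $c$ gives the required condition at $\tau_0$.

The lemma with $k=m+1$ then yields $\|\tilde\eps\|_{H^1}\le C\tau^{-m}$, uniformly in $\tau_1$. By the equation, these solutions are equicontinuous in $H^{-1}_{loc}$. A subsequence therefore converges, as $\tau_1\to\infty$, to a solution on $[\tau_0,\infty)$ with the same bound and the same value of $\pi_-$ at $\tau_0$. Strichartz estimates on each $J_\tau$ give $\|\tilde\eps\|_{X_m}\le C$, and we set $\eps=u+\tilde\eps$.
\end{proof}

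\subsection{Proof of Theorem \ref{thm:adiab}}
Let $\gamma=\min(1,2\sigma_2)$ if $\sigma_2>0$, and $\gamma=\min(1,2\sigma_1)$ if $\sigma_2=0$. In the second case $\mathcal R_2=0$. By Lemma \ref{lem:R} in the Appendix,
\[
|\mathcal R(v)|+|\nabla\mathcal R(v)|\lesssim(|v|^\gamma+|v|^{2\sigma_1})(|v|+|\nabla v|).
\]
Let $\mathcal K$ be the closed unit ball of $X_m$ and let $v\in\mathcal K$. On $J_\tau$ we use
\[
|v|^\gamma\le\delta^\gamma+\delta^{\gamma-2\sigma_1}|v|^{2\sigma_1},\qquad\delta=\tau^{-m},
\]
together with $\|v\|_{L^\infty L^p}\lesssim\delta$. H\"older's inequality gives $\|\mathcal R(v)\|_{Y_{(1+\gamma)m}}\le C$. Hence
\[
\|\EE+\mathcal R(v)\|_{Y_{m+3}}\le C_n\tau_0^{m+2-n}+C\tau_0^{3-\gamma m}.
\]
We fix $m\ge\max(k_0,1/\alpha,4/\gamma)$, then $n\ge m+3$, and then $\tau_0$ large. With these choices, $\Gamma v=-\mathcal S(\EE+\mathcal R(v))$ maps $\mathcal K$ into itself.

Give $\mathcal K$ the topology of $L^2_{loc}([\tau_0,\infty)\times\R^d)$, in which it is closed and convex. The functions $\Gamma v$ are bounded in $L^\infty H^1$. By the equation, their time derivatives are bounded in $L^\infty H^{-1}_{loc}$. So $\Gamma(\mathcal K)$ is relatively compact in $C([\tau_0,\tau_1],L^2_{loc})$ for every $\tau_1$.

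The map $\Gamma$ is also continuous. If $v_j\to v$ in $\mathcal K$, the bound in $L^\infty L^p$ implies $\mathcal R(v_j)\to\mathcal R(v)$ in $L^1_{loc}$. Any limit point of $\Gamma v_j$ thus solves the problem that defines $\Gamma v$, and equals $\Gamma v$ by uniqueness. The Schauder--Tychonoff theorem now provides a solution $\eps\in\mathcal K$ to \eqref{eq:eps}.

The function $w=W+\eps$ solves \eqref{eq:resc}, is continuous in $H^1$, and satisfies $\|w-Q\|_{H^1}\lesssim\mu$. In the time variable $t=\int_{\tau_0}^\tau\lambda^2$,
\[
\frac{d\lambda}{dt}=-\frac b\lambda=-b_1\eta\,\lambda^{1-2\theta}\big(1+O(\lambda^\alpha)\big).
\]
If $\theta>0$, then $\frac d{dt}\lambda^{2\theta}\to-2\theta b_1\eta$, so $\lambda$ vanishes in finite time at the stated rate. If $\theta=0$, then $b_1=1/s_c$ and $\lambda\sim e^{-\eta t/s_c}$. \qed

\section{An Open Set of Blow-up Data}\label{sec:open}
We recall Li's stability theorem for the undamped equation. Here $Q_b$ is the solution to \eqref{eq:profile} with $\eta=0$ and $\sigma=\sigma_1$ constructed in \cite{BMR}.

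\begin{theorem}[{\cite[Theorem 1.4]{Li1}}, \cite{Li2,Li3}]\label{thm:Li}
Let $1\le d\le10$, let $s_c>0$ be small, and let $s>s_c$ be close enough to $s_c$. There are $\delta_0,C_0>0$ with the following property. If $\|u_0-Q_b\|_{\dot H^s}<\delta_0$, then the solution to the undamped equation with datum $u_0$ has the form
\[
u(t,x)=\frac{e^{\ii\gamma(t)}}{\lambda(t)^{1/\sigma_1}}(Q_b+\eps)\Big(t,\frac{x-x_0}{\lambda(t)}\Big),\qquad\lambda(t)=\sqrt{\lambda_0^2-2bt},
\]
for $0\le t<\lambda_0^2/(2b)$, where
\[
|\lambda_0-1|\le C_0\|u_0-Q_b\|_{\dot H^s},\qquad\|\eps(t)\|_{\dot H^s}\le C_0\lambda(t)^{s-s_c}.
\]
\end{theorem}

This is the only place where $s_c\ll1$ and $d\le10$ are used. In \cite{Li1} the same conclusion is obtained for any $0<s_c<1$, assuming that a suitable mode-stable profile exists. The argument below applies under that assumption as well.

We fix $s\in(s_c,a)$ as in Theorem \ref{thm:Li}. The following lemma is proved in the Appendix.

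\begin{lem}\label{lem:pert}
Given $K,t_*,\delta>0$, there are $\eta_0,C>0$ such that the following holds for $0\le\sigma_2\le\sigma_1$ and $0\le\eta\le\eta_0$. Let $u$ be the undamped solution with datum $\psi_0\in H^1$. Assume that $\|u(t)\|_{\dot H^s}\le K$ on $[0,t_1]$, with $t_1\le t_*$. Then the solution $\psi$ to \eqref{eq:main} exists on $[0,t_1]$, and for $0\le t\le t'\le t_1$,
\[
\|\psi(t)-u(t)\|_{\dot H^s}\le\delta,\qquad\|\nabla\psi(t')\|_2\le C\|\nabla\psi(t)\|_2.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Let
\[
\mathcal O=\{\phi\in H^1:\|\phi-Q_b\|_{\dot H^s}<\delta_0\}.
\]
This set is open in $H^1$, and it is nonempty because $H^1$ is dense in $\dot H^s$. Reducing $\delta_0$, we may assume that $|\lambda_0-1|\le1/4$ in Theorem \ref{thm:Li}. We may also assume that $\|\nabla\phi\|_2\ge c>0$ on $\mathcal O$. To see this, pair $\phi$ with $\partial_1\chi$, where $\chi\in C_c^\infty$ and $(Q_b,\partial_1\chi)\ne0$.

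\emph{Return to $\mathcal O$.} Fix $\ell\in(0,1/2)$ with $C_0\ell^{s-s_c}<\delta_0/2$. For $\phi_0\in\mathcal O$, let $t_1=(\lambda_0^2-\ell^2)/(2b)$, so that $\lambda(t_1)=\ell$. Uniformly in $\phi_0$, we have $t_1\sim1$ and $\|u(t)\|_{\dot H^s}\le K$ on $[0,t_1]$. We apply Lemma \ref{lem:pert} with $\delta=\delta_0/2$. For $\eta\le\eta_0$, the damped solution with datum $\phi_0$ satisfies
\[
\phi_1:=\ell^{1/\sigma_1}e^{-\ii\gamma(t_1)}\psi(t_1,x_0+\ell\,\cdot)\in\mathcal O.
\]
The rescaled solution starting from $\phi_1$ solves \eqref{eq:main} with coefficient $\eta\ell^{2-2\theta}\le\eta_0$, so the step can be repeated indefinitely. We obtain data $\phi_n\in\mathcal O$ and times $T_n\uparrow T<\infty$ such that
\[
T-T_n\sim\ell^{2n},\qquad\|\nabla\psi(T_n)\|_2=\ell^{-n(1-s_c)}\|\nabla\phi_n\|_2\ge c\,\ell^{-n(1-s_c)}.
\]
Hence $T_{max}=T$.

\emph{The rate.} In view of the last bound in Lemma \ref{lem:pert}, it suffices to show that $\|\nabla\phi_n\|_2$ is bounded. During each step, the rescaled solution, which we still denote by $\psi$, is bounded in $\dot H^s\subset L^\rho$, where $\rho=2d/(d-2s)\in(d\sigma_1,p)$. The Gagliardo--Nirenberg inequality for $|\psi|^{1+\sigma_2}$ gives
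\[
\int|\psi|^{p+2\sigma_2}\le C\Big(\int|\psi|^{2\sigma_2}|\nabla\psi|^2\Big)^{\varsigma},\qquad\varsigma=\frac{p+2\sigma_2-\rho}{p+2\sigma_2-\rho+2(\rho/d-\sigma_1)}<1.
\]
By \eqref{eq:energy} and scaling, $E[\phi_{n+1}]\le\ell^{2-2s_c}(E[\phi_n]+C)$. So $E[\phi_n]$ is bounded above.

On $\mathcal O$, interpolation between $\dot H^s$ and $\dot H^1$ gives $\|\phi\|_p^p\le C\|\nabla\phi\|_2^{p(a-s)/(1-s)}$. The exponent is less than $2$ because $s>s_c$. Therefore $\|\nabla\phi_n\|_2$ is bounded.

The last assertion of the theorem follows from the scaling $\eta\mapsto\eta\ell^{2-2\theta}$.
\end{proof}

\section{Appendix}

\subsection{Appendix A}
We prove two facts used in Section \ref{sec:adiab}.

\begin{lem}\label{lem:P}
If $g\in\mathcal P$ and $(Qg,\ii Q)=0$, there is $\phi\in\mathcal P$ with $\LL(Q\phi)=Qg$.
\end{lem}

\begin{proof}
The equation $\LL u=Qg$ has a radial $H^1$ solution. It is smooth and tends to zero at infinity. For $M$ large and then $r$ large, the zeroth-order coefficient of $L_\pm$ is positive and
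\[
L_\pm(r^Me^{-r})\ge r^{M-1}e^{-r}\ge|Qg|.
\]
The maximum principle, applied to $\re u$ and $\im u$, gives $|u|\lesssim\langle y\rangle^Me^{-|y|}$. Interior estimates give bounds of the same form for all derivatives. Since $Q\sim\langle y\rangle^{-(d-1)/2}e^{-|y|}$ and all derivatives of $\nabla Q/Q$ are bounded, $u/Q\in\mathcal P$.
\end{proof}

\begin{lem}\label{lem:R}
Let $\sigma_j>0$ and $\gamma_j=\min(1,2\sigma_j)$. If $W$ is bounded, nowhere zero, and $|\nabla W|\lesssim|W|$, then
\[
|\mathcal R_j(v)|+|\nabla\mathcal R_j(v)|\lesssim(|v|^{\gamma_j}+|v|^{2\sigma_j})(|v|+|\nabla v|).
\]
\end{lem}

\begin{proof}
We have
\[
\nabla\mathcal R_j=\big(F_j'(W+v)-F_j'(W)\big)\nabla v+\big(F_j'(W+v)-F_j'(W)-F_j''(W)v\big)\nabla W.
\]
If $|v|\le|W|/2$, Taylor's formula bounds $|\mathcal R_j|+|\nabla\mathcal R_j|$ by $C|W|^{2\sigma_j-1}|v|(|v|+|\nabla v|)$, and $|W|^{2\sigma_j-1}|v|\lesssim|v|^{\gamma_j}$. If $|v|>|W|/2$, every term is at most $C|v|^{2\sigma_j}(|v|+|\nabla v|)$.
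\end{proof}

\subsection{Appendix B}
We prove Lemma \ref{lem:pert} with the methods of the $H^s$ theory \cite{CW,CFH}.

Let $\|u\|_{S^s(J)}$ be the supremum of the norms in $L^m(J,\dot B^s_{r,2})$ over $2\le r\le p$, where $2/m=d/2-d/r$. Strichartz estimates hold in these spaces \cite{Ca}. Define $k$ by $2/k=a-s$. Then $k>p$, and $S^s(J)\subset L^k(J,L^p)$ by Sobolev embedding. We set
\[
\epsilon=1-a-\frac{2\sigma_1}k=\sigma_1(s-s_c)>0.
\]
We may assume that $\eta\le1$, $\delta\le1$ and $|J|\le1$.

\emph{Step 1: local bounds.} Define $r_j\in[2,p]$ by $1-2/r_j=2\sigma_j/p$, and let $(m_j,r_j)$ be admissible. We use the norm
\[
\|u\|^2_{\dot B^s_{r,2}}=\int\|u(\cdot+z)-u\|_r^2\,|z|^{-d-2s}\,dz.
\]
H\"older's inequality in space and time gives
\begin{equation}\label{eq:besov}
\|F_j(\psi)\|_{L^{m_j'}(J,\dot B^s_{r_j',2})}\lesssim|J|^\epsilon\,\|\psi\|_{L^k(J,L^p)}^{2\sigma_j}\|\psi\|_{L^{m_j}(J,\dot B^s_{r_j,2})}.
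\end{equation}
For $j=2$ the power of $|J|$ is in fact $1-\theta(1-\epsilon)\ge\epsilon$. The same estimate holds with $L^r$ or $\dot W^{1,r}$ in place of $\dot B^s_{r,2}$.

Suppose that $\|\psi(t_0)\|_{\dot H^s}\le K+1$ and $J=[t_0,t_0+\delta_1]$, with $\delta_1=\delta_1(K)$ small. A continuity argument gives $\|\psi\|_{S^s(J)}\le C_K$ as long as $\psi$ exists. The estimates in $L^r$ and $\dot W^{1,r}$ then give
\[
\|\psi(t')\|_2\le C\|\psi(t)\|_2,\qquad\|\nabla\psi(t')\|_2\le C\|\nabla\psi(t)\|_2
\]
for $t\le t'$ in $J$. In particular, $\psi$ exists on all of $J$. The same applies to $u$.

\emph{Step 2: the difference.} Let $v=\psi-u$ and $D=\|v(t_0)\|_{\dot H^s}+\eta$. By \eqref{eq:besov}, the free part and the damping part of Duhamel's formula for $v$ are $O(D)$ in $S^s(J)$. The remaining part, which we call $v_1$, satisfies
\[
\|v_1(t)\|_p\lesssim\int_{t_0}^t(t-t')^{-a}\big(\|\psi\|_p+\|u\|_p\big)^{2\sigma_1}\|v\|_p\,dt'.
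\]
Young's inequality, with the kernel in $L^{1/(a+\epsilon)}$, gives $\|v_1\|_{L^kL^p}\le C_K\delta_1^\epsilon\|v\|_{L^kL^p}$. After reducing $\delta_1$, we obtain
\[
\|v\|_{L^k(J,L^p)}\le C_KD.
\]

Next we write the finite differences of $F_1(\psi)$ and $F_1(u)$ as integrals of $F_1'$ and use \eqref{eq:holder}. This yields
\[
\|F_1(\psi)-F_1(u)\|_{\dot B^s_{p',2}}\lesssim\|\psi\|_p^{2\sigma_1}\|v\|_{\dot B^s_{p,2}}+\big(\|v\|_p^{2\sigma_1}+\|u\|_p^{2\sigma_1-\beta}\|v\|_p^\beta\big)\|u\|_{\dot B^s_{p,2}}.
\]
We apply Strichartz estimates and absorb the first term, which gives $\|v\|_{S^s(J)}\le C_KD^\beta$ for $D\le2$.

The interval $[0,t_1]$ is covered by at most $1+t_*/\delta_1$ such intervals, and $v(0)=0$. If $\eta_0$ is small enough, iteration gives $\|v\|_{\dot H^s}\le\delta$ on all of them. This also preserves the hypothesis $\|\psi\|_{\dot H^s}\le K+1$ of Step 1 from one interval to the next. \qed

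\end{document}
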